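\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\dmu}{\,d\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Strong $A_\infty$--weights and curve fragments]{Strong $A_\infty$--weights are $A_\infty$--weights exactly on spaces with many curve fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
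\subjclass[2020]{42B35, 30L10, 28A75}
\keywords{curve fragment, metric doubling measure, Muckenhoupt weights, quasisymmetric mapping, strong $A_\infty$--weight}

\begin{document}

\begin{abstract}
We determine the complete Ahlfors $Q$--regular metric spaces in which every strong $A_\infty$--weight is a Muckenhoupt weight. This happens if and only if $Q>1$ and every subset of nearly full measure in a ball contains a Lipschitz curve fragment of definite size. For $Q>1$ we also show that a singular metric doubling measure exists if and only if the underlying measure is carried by a purely $1$--unrectifiable set.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a necessary and sufficient condition on a complete Ahlfors $Q$--regular space for all of its strong $A_\infty$--weights to be $A_\infty$--weights. The condition is that $Q>1$ and that, for some $\theta>0$, every set occupying more than a proportion $1-\theta$ of a ball of radius $r$ contains a $1$--Lipschitz image of a compact subset of $[0,r]$ with Hausdorff $1$--content at least $\theta r$. Under this condition every metric doubling measure has a density in some $A_p$, with quantitative bounds; see Theorem~\ref{thm:main}. Korte and Maasalo \cite{KM} reached this conclusion under a weak $(1,1)$--Poincar\'e inequality. Our condition follows from a $(1,p)$--Poincar\'e inequality for any finite $p$, and even from a lower bound for the $p$--modulus of the curves crossing an annulus. It also holds in uniformly rectifiable sets and in some totally disconnected spaces.

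Strong $A_\infty$--weights originate in the work of David and Semmes \cite{DS,Sem93}. In $\R^n$, $n\geq2$, their $A_\infty$--property comes from an argument of Gehring \cite{Geh}, and the proof in \cite{KM} also rests on Gehring's lemma. Up to constants, metric doubling measures are the pullbacks of the measure under quasisymmetric mappings onto $Q$--regular spaces. In that language, Heinonen and Koskela \cite[Section 7]{HK} obtained the $A_\infty$--property under a $(1,p)$--Poincar\'e inequality with $p<Q$, and the theorem of Keith and Zhong \cite{KZ} extends this to $p=Q$. This is the most general earlier result known to us. For quasisymmetric mappings from subsets of $\R^n$ into $\R^n$, see Semmes \cite{Sem96} and Azzam \cite{Azz}. In the opposite direction, Keith and Laakso \cite{KL} and Carrasco Piaggio \cite{CP} construct quasisymmetric deformations when discrete moduli are small at all locations and scales. The failure of our condition gives much less, since it concerns only a sequence of balls.

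The condition itself is a variant of Orponen's property of being \emph{$A_\infty$ on curves} \cite{Orp}, which he introduced to study Alberti representations. We replace his continua by fragments. Fragments that avoid small sets were used by Bate and Li \cite{BL} and by Eriksson-Bique \cite{EB} in connection with Poincar\'e inequalities. There they have to join prescribed points, which is not required here. The flattening of Lipschitz functions on purely unrectifiable sets in \cite{Bate,AGPP} is a qualitative precedent for our constructions.

Sufficiency is proved in Section~\ref{sec:main} by a stopping time argument along a single fragment. The last section contains the constructions that prove necessity. There we also characterize the spaces with $Q>1$ that carry a singular metric doubling measure, and show that our condition is a quasisymmetric invariant of $Q$--regular spaces when $Q>1$.

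\section{Preliminaries}

\subsection{Assumptions on the measure}
Throughout, $(X,d)$ is a complete metric space with more than one point, $Q>0$, and $\mu$ is a Borel measure such that
\[
c_A^{-1}r^Q\leq\mu(B(x,r))\leq c_Ar^Q,\qquad x\in X,\quad 0<r\leq\diam X.
\]
Balls are open and have finite radius. Those with $r\leq\diam X$ are called \emph{admissible}. Closed bounded subsets of $X$ are compact. Moreover, $X$ is uniformly perfect: for some $c>0$ we have $B(x,r)\neq B(x,cr)$ whenever $B(x,r)$ is admissible.

The letters $c,C$ stand for positive constants that may change from line to line, and $a\approx b$ means $ca\leq b\leq Ca$.

\subsection{Intervals and cubes}
We write $I(u,s)=(u-s,u+s)$, and $|\cdot|$ is Lebesgue measure on $\R$. The following elementary fact will be used without comment. A finite family of open intervals has a subfamily with the same union that splits into two disjoint families. In particular, this subfamily has overlap at most two, and there is a disjoint subfamily whose total length is at least half the measure of the union.

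Fix $0<b\leq1/100$. By \cite[Theorem 2.1]{KRS} there are nested Borel partitions $\cD_k$, $k\in\Z$, of $X$ such that each \emph{cube} $R\in\cD_k$ contains a point $x_R$ with
\[
B(x_R,b^k/3)\subset R\subset B(x_R,2b^k),
\]
and any two cubes have a common ancestor. Cubes of different generations are regarded as distinct. Let $\widehat R$ be the parent of $R$, and let $R^*$ be the child containing $x_R$. Then
\begin{equation}\label{eq:central}
\dist(R^*,X\setminus R)\geq b^k/4 .
\end{equation}
We choose $b=b(Q,c_A)$ so small that $\mu(R^*)\leq\mu(R)/2$ whenever $b^k\leq\diam X$. If $b^{k+1}<t\leq b^k$, then $R(x,t)$ denotes the cube of $\cD_k$ that contains $x$.

\subsection{$A_p$--weights}
Let $\omega\geq0$ be locally integrable, let $d\nu=\omega\dmu$, and write $\omega_B$ for the $\mu$--mean of $\omega$ over $B$. Then $\omega\in A_\infty$ if there are $C,\alpha>0$ with
\[
\frac{\nu(E)}{\nu(B)}\leq C\Big(\frac{\mu(E)}{\mu(B)}\Big)^{\alpha}
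\]
for all balls $B$ and Borel sets $E\subset B$. For $1<p<\infty$, the class $A_p$ is defined by $\omega_B\,((\omega^{-1/(p-1)})_B)^{p-1}\leq C$. The \emph{reverse H\"older inequality} is $(\omega^{q})_B\leq C(\omega_B)^q$ for some $q>1$. We need the following result; see \cite[Section 4]{KM} and \cite[Chapter I]{ST}.

\begin{lemma}\label{lem:comparable}
Let $\nu$ be a doubling measure and $\eps,\eps'\in(0,1)$. Suppose that $\nu(B\setminus E)\geq\eps'\nu(B)$ whenever $B$ is a ball and $E\subset B$ is a Borel set with $\mu(E)\leq\eps\mu(B)$. Then $d\nu=\omega\dmu$, where $\omega$ belongs to $A_\infty$ and to some $A_p$, $p<\infty$, and satisfies a reverse H\"older inequality. The exponents and constants depend only on $\eps$, $\eps'$ and the doubling constants.
\end{lemma}

By doubling, it is enough to verify the hypothesis for admissible balls.

The set $\{x\in B:\omega(x)>\omega_B/2\}$ carries at least half of $\nu(B)$. Hence $\omega\notin A_\infty$ if there are balls $B_n$ such that
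\begin{equation}\label{eq:notAinfty}
\mu(\{x\in B_n:\omega(x)>\omega_{B_n}/2\})/\mu(B_n)\to0 .
\end{equation}

\subsection{Strong $A_\infty$--weights}
A doubling measure $\nu$, always assumed positive and finite on balls, is a \emph{metric doubling measure} if
\[
\delta_\nu(x,y)=[\nu(B(x,d(x,y)))+\nu(B(y,d(x,y)))]^{1/Q}
\]
is comparable to a metric $\delta$. The doubling constant and the constant of this comparison are the \emph{constants of $\nu$}. A weight $\omega$ is a \emph{strong $A_\infty$--weight} if $\omega\dmu$ is a metric doubling measure.

For a doubling measure $\nu$ put
\[
D(x,t)=\frac{\nu(B(x,t))}{\mu(B(x,t))},
\]
and let $\omega$ be a Borel density of the absolutely continuous part of $\nu$. Then $D(x,t)\to\omega(x)$ as $t\to0$ for $\mu$--almost every $x$. Doubling gives
\begin{align}
D(x,t)&\approx D(y,s)&&\text{if } t/4\leq s\leq4t,\ d(x,y)\leq4t,\label{eq:harnack}\\
\delta_\nu(x,y)&\leq CtD(x,t)^{1/Q}&&\text{if } d(x,y)\leq2t,\label{eq:upper}\\
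\delta_\nu(x,y)&\geq c(\eps)\,tD(x,t)^{1/Q}&&\text{if } d(x,y)\geq\eps t,\ t\leq\diam X.\label{eq:lower}
\end{align}

A \emph{chain} is a sequence $x_0,\dots,x_m$ with \emph{steps} $d_i=d(x_i,x_{i+1})>0$. It \emph{leaves} $B(x_0,t)$ if $x_m$ is its only point outside this ball. We use the chain criterion of \cite{Sem93,KM} in the following form.

\begin{lemma}\label{lem:criterion}
A doubling measure $\nu$ is a metric doubling measure if
\begin{equation}\label{eq:criterion}
\sum_{i<m}\nu(B(x_i,d_i))^{1/Q}\geq c\,\nu(B(x_0,t))^{1/Q}
\end{equation}
for every chain that leaves a ball $B(x_0,t)$ and has steps at most $t$.
\end{lemma}

\begin{proof}
If a chain leaving $B(x_0,t)$ has a step larger than $t$, then \eqref{eq:criterion} follows from doubling. Given any chain with $t=d(x_0,x_m)>0$, stop it at its first point outside $B(x_0,t)$. We get $\delta_\nu(x_0,x_m)\leq C\sum_i\delta_\nu(x_i,x_{i+1})$. So the infimum of these sums over chains with given endpoints is a metric comparable to $\delta_\nu$.
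\end{proof}

\subsection{Curve fragments}
An \emph{$r$--fragment} is a set $\gamma(K)$, where $K\subset[0,r]$ is compact and $\gamma:K\to X$ is $1$--Lipschitz. The \emph{content} of a set is the infimum of $\sum_i\diam U_i$ over its countable covers $\{U_i\}$. For measurable $S\subset K$, the content of $\gamma(S)$ is at most $|S|$. A Borel set is \emph{purely $1$--unrectifiable} if it meets every fragment in an $\cH^1$--null set. By inner regularity on $\R$, this means that all fragments contained in it have content zero.

\begin{definition}\label{def:fragments}
An admissible ball $B$ of radius $r$ is \emph{$\theta$--thin} if there is a Borel set $F\subset B$ with $\mu(B\setminus F)<\theta\mu(B)$ such that every $r$--fragment contained in $F$ has content less than $\theta r$. The space $X$ is \emph{$A_\infty$ on fragments} if for some $\theta\in(0,1)$ no ball is $\theta$--thin.
\end{definition}

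The set $F$ can always be taken compact. In a quasiconvex space the gaps of a fragment can be filled with curves, and the condition agrees with that of \cite{Orp}.

\subsection{Modulus and Poincar\'e inequality}
We now give examples of spaces that are $A_\infty$ on fragments. Recall that $\mod_p\Gamma$ is the infimum of $\int\rho^p\dmu$ over Borel functions $\rho\geq0$ with $\int_\gamma\rho\,ds\geq1$ for all rectifiable $\gamma\in\Gamma$.

\begin{lemma}\label{lem:modulus}
Let $1\leq p<\infty$ and $c_0>0$. Suppose that for every admissible ball $B$ of radius $r$, the family $\Gamma_B$ of curves in $B$ of diameter at least $c_0r$ satisfies
\begin{equation}\label{eq:modulus}
\mod_p\Gamma_B\geq c_0\,\mu(B)/r^p .
\end{equation}
Then $X$ is $A_\infty$ on fragments.
\end{lemma}

\begin{proof}
Let $\mu(B\setminus F)<\theta\mu(B)$, and choose an open set $E\supset B\setminus F$ with $\mu(E)<\theta\mu(B)$. Put $\rho=(Lr)^{-1}\chi_B+2(c_0r)^{-1}\chi_E$. If the integer $L$ is large and $\theta$ is small, depending on $p$ and $c_0$, then $\int\rho^p\dmu<c_0\mu(B)/r^p$. Hence some curve in $\Gamma_B$ has length less than $Lr$, of which less than $c_0r/2$ lies in $E$. The content of a curve is at least its diameter. So the part outside $E$ has content at least $c_0r/2$, and it is a union of $L$ $r$--fragments in $F$. It remains to take $\theta\leq c_0/(2L)$.
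\end{proof}

Suppose that $X$ supports a weak $(1,p)$--Poincar\'e inequality for some $p<\infty$. Then the curves joining $B(x,r/8)$ to $X\setminus B(x,r/4)$ have $p$--modulus at least $c\mu(B(x,r))/r^p$ for $r\leq\diam X$; see \cite[Lemma 3.3]{Bjo} and \cite[Proposition 2.17]{HK}. Passing to subcurves gives \eqref{eq:modulus}.

\begin{example}\label{ex:product}
Let $S\subset\R$ be compact and $1$--regular for Lebesgue measure, and let $Y$ be any compact $(Q-1)$--regular space, $Q>1$. By Fubini's theorem, $S\times Y$ is $A_\infty$ on fragments. If $S$ is a symmetric Cantor set of positive length and $Y=S$, this space is totally disconnected. Fubini's theorem also applies to every $n$--regular space in which a fixed proportion of each admissible ball is uniformly bi-Lipschitz to a subset of $\R^n$. This includes all uniformly $n$--rectifiable sets.
\end{example}

\section{Main result}\label{sec:main}

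We first show that, outside a small exceptional set, a metric doubling measure cannot have very small density on a fragment of definite content. This holds in every $Q$--regular space with $Q>1$. Choosing one good level out of many is a device familiar from \cite{KZ}.

\begin{theorem}\label{thm:key}
Let $Q>1$, let $\nu$ be a metric doubling measure and let $0<\theta<1$. There is $\kappa>0$, depending only on $\theta$, $Q$, $c_A$ and the constants of $\nu$, with the following property. Every admissible ball $B$ of radius $r$ has a Borel subset $E$ with $\mu(E)<\theta\mu(B)$ such that all $r$--fragments contained in
\[
F=\{x\in B\setminus E:\ \omega(x)<\kappa\,\nu(B)/\mu(B)\}
\]
have content less than $\theta r$.
\end{theorem}

\begin{proof}
After scaling, $r=1$ and $\nu(B)=\mu(B)$. We will take $\kappa=\eta^{N+1}$, where $N$ is a large integer and $\eta>0$ is small. The constants $C$ below depend only on $Q$, $c_A$ and the constants of $\nu$, and $C_\theta$ may also depend on $\theta$. Neither depends on $N$ or $\eta$.

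\emph{The exceptional set.} For $1\leq j\leq N$, let $\Omega_j$ be the union of the balls $B(x,t)$ with $x\in B$, $t\leq1$ and $D(x,t)\leq\eta^j$. Let $G_j$ be the union of the balls $B(y,s)\subset\Omega_j$ with $s\leq1$ and $D(y,s)>N\eta^j$. Two applications of the $5r$--covering lemma give
\[
\nu(\Omega_j)\leq C\eta^j\mu(B),\qquad
\mu(G_j)\leq\frac{C\nu(\Omega_j)}{N\eta^j}\leq\frac CN\mu(B).
\]
By Chebyshev's inequality there is a Borel set $E\subset B$ with $\mu(E)<\theta\mu(B)$ such that
\begin{equation}\label{eq:offE}
\sum_{j=1}^N\chi_{G_j}(x)\leq C_\theta\quad\text{and}\quad\lim_{t\to0}D(x,t)=\omega(x)\qquad\text{for }x\in B\setminus E.
\end{equation}

\emph{Choice of a level.} Let $K\subset[0,1]$ be compact and let $\gamma:K\to F$ be $1$--Lipschitz. We abbreviate $D(u,t)=D(\gamma(u),t)$. The set
\[
K'=\{u\in K:\ |K\cap I(u,s)|\geq\theta s/12\text{ for all }0<s\leq1\}
\]
is compact. Any compact subset of $K\setminus K'$ can be covered by intervals violating this inequality, with overlap at most two. Their radii sum to at most $3$, so $|K\setminus K'|\leq\theta/4$.

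For $u\in K'$ and $1\leq j\leq N+1$, let $t_j(u)$ be the largest $t\in\{1,\frac12,\frac14,\dots\}$ with $D(u,t)\leq\eta^j$. It exists because $\gamma(u)\in F$. Since $D(u,1)\approx1$, for small $\eta$ we have $t_j(u)\leq1/2$, and then by \eqref{eq:harnack}
\begin{equation}\label{eq:stop}
\eta^j/C\leq D(u,t_j(u))\leq\eta^j .
\end{equation}
The open sets $V_j=\bigcup_{u\in K'}I(u,t_j(u))$ lie in $[-1,2]$ and decrease with $j$. Together with \eqref{eq:offE}, this shows that for some $j\leq N$ the set
\[
W=(V_j\setminus V_{j+1})\cup\gamma^{-1}(G_j)
\]
has measure at most $C_\theta/N$. Fix this $j$ and put $\lambda=\eta^j$. By the weak type maximal inequality on $\R$, with a larger $C_\theta$ the compact set
\[
K''=\{u\in K':\ |W\cap I(u,s)|\leq C_\theta s/N\text{ for all }s>0\}
\]
satisfies $|K'\setminus K''|\leq\theta/4$.

\emph{The main estimate.} Let $u\in K''$, $t=t_j(u)$ and $u'\in K'\cap I(u,t/2)$. We claim that
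\begin{equation}\label{eq:mainest}
\delta(\gamma(u),\gamma(u'))\leq C_\theta\big(\eta^{1/Q}+N^{1/Q-1}\big)\lambda^{1/Q}t .
\end{equation}
Let $J$ be the closed segment between $u$ and $u'$. We show that each $z\in J$ lies in an interval $I(v,s)$, with $v\in K'$ and $s\leq t$, of one of two types:
\begin{itemize}
\item[(a)] $D(v,s)\leq C\eta\lambda$;
\item[(b)] $D(v,s)\leq CN\lambda$ and $|W\cap I(v,s)|\geq\theta s/12$.
\end{itemize}

Suppose first that $z\in I(v,s)$ with $v\in K'$ and $s=2t_{j+1}(v)$. Then (a) holds. If $s>t$, then $|u-v|<2s$, and so $D(u,s)\leq C\eta\lambda\leq\lambda$ for small $\eta$. This contradicts the maximality of $t$. Thus $s\leq t$.

Now suppose that $z$ lies in no such interval. Then $a=\dist(z,K')>0$. Let $v\in K'$ be a nearest point to $z$. We have $v\in J$, $a<t/4$ and $I(z,a/2)\subset J\subset V_j$. If $I(z,a/2)$ met some $I(v',t_{j+1}(v'))$ with $v'\in K'$, then
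\[
a\leq|z-v'|<a/2+t_{j+1}(v'),
\]
and hence $|z-v'|<2t_{j+1}(v')$, which we have excluded. Therefore $I(z,a/2)\subset W$. If $D(v,2a)\leq N\lambda$, it follows that $I(v,2a)$ is of type (b).

Otherwise, let $s$ be the largest number of the form $2^ka\leq t/2$, $k\geq1$, with $D(v,s)>N\lambda$. Either $D(v,2s)\leq N\lambda$, or $s>t/4$ and $D(v,s)\leq CD(u,t)$. In both cases $D(v,s)\leq CN\lambda$. Moreover,
\[
B(\gamma(v),s)\subset B(\gamma(u),t)\subset\Omega_j,
\]
so $B(\gamma(v),s)\subset G_j$ and $K\cap I(v,s)\subset W$. Since $v\in K'$, the interval $I(v,s)$ is of type (b).

From this cover of $J$ choose intervals $I_i=I(v_i,s_i)$, $1\leq i\leq m$, with overlap at most two, such that $u\in I_1$, $u'\in I_m$ and $I_i\cap I_{i+1}\neq\emptyset$. We have $d(\gamma(v_i),\gamma(v_{i+1}))\leq2\max\{s_i,s_{i+1}\}$. The triangle inequality for $\delta$ and \eqref{eq:upper} give
\[
\delta(\gamma(u),\gamma(u'))\leq C\sum_is_iD(v_i,s_i)^{1/Q}.
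\]
All $I_i$ lie in $I(u,3t)$, so $\sum_is_i\leq6t$. The radii of the intervals of type (b) sum to at most $24\theta^{-1}|W\cap I(u,3t)|\leq C_\theta t/N$. This proves \eqref{eq:mainest}.

\emph{Conclusion.} Since $Q>1$, the factor in front of $\lambda^{1/Q}t$ in \eqref{eq:mainest} can be made arbitrarily small. In view of \eqref{eq:lower} and \eqref{eq:stop}, we can fix $N$ and $\eta$ so that \eqref{eq:mainest} forces $d(\gamma(u),\gamma(u'))<\theta t/24$. Thus
\[
\diam\gamma\big(K'\cap I(u,t_j(u)/2)\big)\leq\theta\,t_j(u)/12,\qquad u\in K''.
\]
Cover $K''$ by finitely many of these intervals with overlap at most two. Their lengths $t_j(u)$ sum to at most $3$, so $\gamma(K'')$ has content at most $\theta/4$. Hence $\gamma(K)$ has content at most $3\theta/4$.
\end{proof}

The characterization is as follows.

\begin{theorem}\label{thm:main}
For a complete Ahlfors $Q$--regular space $X$, $Q>0$, the following are equivalent.
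\begin{enumerate}
\item\label{it:strong} Every strong $A_\infty$--weight is an $A_\infty$--weight.
\item\label{it:all} Every metric doubling measure $\nu$ is absolutely continuous with respect to $\mu$, and its density belongs to $A_p$ for some $p<\infty$ and satisfies a reverse H\"older inequality.
\item\label{it:frag} $Q>1$ and $X$ is $A_\infty$ on fragments.
\end{enumerate}
If they hold, the exponents and constants in \eqref{it:all} depend only on $Q$, $c_A$, the number $\theta$ in Definition~\ref{def:fragments} and the constants of $\nu$.
\end{theorem}

\begin{proof}
Assume \eqref{it:frag}, and apply Theorem~\ref{thm:key} with $\theta/2$ to an admissible ball $B$. Since $B$ is not $\theta$--thin, the resulting set $F$ satisfies $\mu(B\setminus F)\geq\theta\mu(B)$. Hence $\omega\geq\kappa\nu(B)/\mu(B)$ on a subset of $B$ of measure at least $\theta\mu(B)/2$. If $S\subset B$ and $\mu(S)\leq\theta\mu(B)/4$, then
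\[
\nu(B\setminus S)\geq\int_{B\setminus S}\omega\dmu\geq\frac{\kappa\theta}4\,\nu(B).
\]
Lemma~\ref{lem:comparable} gives \eqref{it:all}, with the stated dependence.

Condition \eqref{it:all} implies \eqref{it:strong} by H\"older's inequality.

Finally, assume \eqref{it:strong}. By Theorem~\ref{thm:necessity} in the next section, $X$ is $A_\infty$ on fragments. In particular $\cH^1(X)>0$, so $Q\geq1$. Theorem~\ref{thm:Qone} excludes $Q=1$.
\end{proof}

\begin{corollary}\label{cor:PI}
Let $Q>1$. If $X$ satisfies \eqref{eq:modulus} for some $p<\infty$, and in particular if it supports a weak $(1,p)$--Poincar\'e inequality for some $p<\infty$, then every metric doubling measure has an $A_\infty$ density. The same holds for the spaces of Example~\ref{ex:product} of dimension greater than one.
\end{corollary}

\begin{remark}
If $X$ is not complete, the results apply to its completion, to which $\mu$ and every metric doubling measure extend. The completion inherits the Poincar\'e inequality \cite[Proposition 7.1]{AS}. So the Poincar\'e case of Corollary~\ref{cor:PI} does not need completeness.
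\end{remark}

\section{Constructions of metric doubling measures}\label{sec:constructions}

In this section we show that a lack of fragments allows metric doubling measures to degenerate. We define a maximal function that measures the content of fragments, prove that dividing $d$ by a small power of it gives a function comparable to a metric, and then build a matching measure. The first two steps are modelled on the theorem of Coifman and Rochberg \cite{CR} that small powers of maximal functions are $A_1$--weights.

For a nonempty finite set $A\subset X$, let $\ell(A)$ be the length of a shortest closed tour of $A$, that is, the least sum of consecutive distances in a cyclic ordering. Put $\ell_x(A)=\ell(A\cup\{x\})$. The function $\ell$ is monotone, $\ell(A)\geq2\diam A$, and $\ell(A\cup A')\leq\ell(A)+\ell(A')$ if $A\cap A'\neq\emptyset$. In particular, $\ell_y(A)\leq\ell_x(A)+2d(x,y)$.

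\begin{definition}
A function $g:X\times(0,\infty)\to[0,\infty)$ is a \emph{gauge} if
\begin{equation}\label{eq:G1}
g(x,t)\leq\max\Big\{1,\frac{s+2d(x,y)}t\Big\}\,g(y,s)
\end{equation}
for all $x,y,s,t$, and
\begin{equation}\label{eq:G2}
\sum_{i=1}^mt_i\,g(x_i,t_i)\leq6\big(t+\ell_x(\{x_1,\dots,x_m\})\big)\,g(x,t)
\end{equation}
whenever $0<t_i\leq t$ and there is a $1$--Lipschitz function $f:X\to\R$ for which the intervals $I(f(x_i),t_i)$ are disjoint.
\end{definition}

By \eqref{eq:G1}, a gauge is nonincreasing in $t$. We put $g(x,0)=\lim_{t\to0}g(x,t)\in[0,\infty]$. Disjointness of the intervals in \eqref{eq:G2} implies
\begin{equation}\label{eq:sumt}
\sum_it_i\leq t+\ell_x(\{x_1,\dots,x_m\}),
\end{equation}
so nonnegative constants are gauges. Both conditions are linear in $g$. Hence a series of positive multiples of gauges that converges at one point converges everywhere to a gauge.

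\begin{lemma}\label{lem:gauge}
Let $r,\theta>0$, and let $F$ be a nonempty compact set in which every $r$--fragment has content less than $\theta r$. Then there is a gauge $g\leq1$ such that $g(x,0)=1$ for $x\in F$ and
\begin{equation}\label{eq:gsmall}
g(x,t)^2\leq2\theta\Big(1+\frac r{t+\dist(x,F)}\Big),\qquad x\in X,\ t>0.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>0$ and a finite set $A$, let $h_\sigma(A)$ be the minimum of $\sum_U(\sigma+\diam U)$ over partitions of $A$ into sets $U$. This is a monotone and subadditive function of $A$.

There is $\sigma>0$ such that $h_\sigma(A)\leq2\theta r$ for all finite $r$--fragments $A\subset F$. Otherwise there are such fragments $A_n$ with $h_{1/n}(A_n)>2\theta r$. Along a subsequence, the graphs of their parametrizations converge in the Hausdorff metric of $[0,r]\times F$ to the graph of a $1$--Lipschitz map. So $A_n$ converges to an $r$--fragment in $F$. Cover the limit by finitely many open sets whose diameters sum to less than $\theta r$. For large $n$ they cover $A_n$, a contradiction.

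Fix this $\sigma$ and write $h=h_\sigma$. Cutting a tour into $r$--fragments gives $h(A)\leq2\theta(r+\ell(A))$ for all nonempty finite $A\subset F$. Define
\[
\varphi(x,t)=\sup_A\frac{h(A)}{t+\sigma+\ell_x(A)},\qquad g=\varphi^{1/2},
\]
where the supremum is over these sets. Since $\ell_x(A)\geq\max\{\ell(A),\dist(x,F)\}$, we have \eqref{eq:gsmall}. Since $h(A)\leq\sigma+\diam A$, we have $g\leq1$. Taking $A=\{x\}$ shows that $g(x,0)=1$ on $F$. Comparing denominators gives \eqref{eq:G1} for $\varphi$, and hence for $g$.

To prove \eqref{eq:G2}, let $T$ be the right--hand side of \eqref{eq:sumt}. We show that
\begin{equation}\label{eq:weak}
\sum_{\varphi(x_i,t_i)>\lambda}t_i\leq\frac{8T\varphi(x,t)}\lambda,\qquad\lambda>0.
\end{equation}
By \eqref{eq:sumt} we may assume that $\lambda\geq4\varphi(x,t)$ and that the sum is not empty. For each index in it choose $A_i\subset F$ with
\[
h(A_i)>\lambda L_i,\qquad L_i=t_i+\sigma+\ell_{x_i}(A_i).
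\]
Among the intervals $I(f(x_i),L_i)\supset I(f(x_i),t_i)$ choose a disjoint subfamily, indexed by $S$, such that the left--hand side of \eqref{eq:weak} is at most $2L$, where $L=\sum_{i\in S}L_i$. Let $A=\bigcup_{i\in S}A_i$.

The set $f(A_i)$ lies within distance $L_i/2$ of $f(x_i)$. So $\dist(f(A_i),f(A_k))\geq(L_i+L_k)/2$ for distinct $i,k\in S$. Consider an optimal partition of $A$. If one of its sets $U$ meets more than one of the $A_i$, $i\in S$, then ordering these by $f$ shows that
\[
2\diam U\geq\sum_{A_i\cap U\neq\emptyset}L_i\geq\sum_{A_i\cap U\neq\emptyset}h(A_i).
\]
Each $A_i$ that meets no such $U$ is itself partitioned by some of the remaining sets. Consequently $\sum_{i\in S}h(A_i)\leq2h(A)$. Inserting tours of the sets $A_i\cup\{x_i\}$ into a tour of $\{x,x_1,\dots,x_m\}$ gives $t+\sigma+\ell_x(A)\leq T+L$. Therefore
\[
\lambda L/2\leq h(A)\leq\varphi(x,t)(T+L)\leq\varphi(x,t)T+\lambda L/4,
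\]
and \eqref{eq:weak} follows. Finally, by \eqref{eq:sumt} and \eqref{eq:weak},
\[
\sum_it_i\,g(x_i,t_i)\leq T\int_0^\infty\min\{1,8g(x,t)^2/\tau^2\}\,d\tau\leq6Tg(x,t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chain}
Let $g$ be a positive gauge. Put $\rho(x,y)=d(x,y)\,g(x,d(x,y))^{-1/2}$ for $x\neq y$, and $\rho(x,x)=0$. Then every chain satisfies
\[
\rho(x_0,x_m)\leq2^{14}\sum_{i<m}\rho(x_i,x_{i+1}).
\]
\end{lemma}

\begin{proof}
Let $\Lambda\geq1$ be the best constant for chains with at most $n$ steps. Consider such a chain with $t=d(x_0,x_m)>0$, and multiply $g$ by a constant so that $g(x_0,t)=1$. Write $g_i=g(x_i,d_i)$, $\rho_i=d_ig_i^{-1/2}$ and $f=d(x_0,\cdot)$. Call $i$ an \emph{inner} index if $f(x_i)<t$. The intervals $[f(x_i),f(x_i)+d_i]$ with $i$ inner cover $[0,t)$, and by \eqref{eq:G1}
\[
g_i\leq\max\{1,3t/d_i\}\qquad\text{for inner }i.
\]
Some inner index has $d_i\geq t/n$, so $\Lambda\leq n\sqrt{3n}<\infty$.

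Now take a chain for which $\sum_i\rho_i\leq2t/\Lambda$. If $d_i\geq t$ for an inner index, then $\rho_i\geq t/\sqrt3$ and $\Lambda\leq4$. Otherwise choose a set $S$ of inner indices such that the intervals $I(f(x_i),d_i)$, $i\in S$, are disjoint and $\sum_{i\in S}d_i\geq t/4$. For $k\geq0$ let
\[
S_k=\{i\in S:\ 4^k<g_i\leq4^{k+1}\}.
\]
Let $i<i'$ be consecutive elements of $S_k$, and let $s=d(x_i,x_{i'})$. If $s\geq d_i$, then $g(x_i,s)\leq g_i$, and so
\[
s\leq2^{k+1}\rho(x_i,x_{i'})\leq2^{k+1}\Lambda\sum_{i\leq l<i'}\rho_l .
\]
If $s<d_i$, then $s\leq2^{k+1}\rho_i$, so the final bound holds again. Summing, we obtain $\ell_{x_0}(\{x_i:i\in S_k\})\leq2t+2^{k+2}t$. Now \eqref{eq:G2} gives
\[
\sum_{i\in S_k}d_i\leq6\cdot4^{-k}(3+2^{k+2})t\leq42\cdot2^{-k}t .
\]
The sum of these bounds over $k\geq10$ is less than $t/8$. So the steps with $g_i\leq4^{10}$ have total length at least $t/8$. Hence $2t/\Lambda\geq\sum_i\rho_i\geq2^{-13}t$, and $\Lambda\leq2^{14}$ for every $n$.
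\end{proof}

Next we pass from a gauge to a measure. Moving mass into central cubes is a standard way to keep a measure doubling; see \cite{Wu,KRS}. The extra mass does not spoil the chain inequality, for the same reason that $A_1$--weights are strong $A_\infty$--weights \cite{Sem93,KM}.

\begin{theorem}\label{thm:measure}
For every gauge $g\geq1$ there is a metric doubling measure $\nu$ with the following properties.
\begin{enumerate}
\item If $g(x,0)<\infty$ for every $x\in X$, then $\nu$ is absolutely continuous.
\item If $B=B(x,r)$ is admissible, $\Lambda>0$, and $g(\cdot,0)\geq\Lambda$ on a Borel set $F\subset B$, then
\begin{equation}\label{eq:hellinger}
\int_F\omega^{1/2}\dmu\leq C\Big(\frac{g(x,r)}\Lambda\Big)^{a}D(x,r)^{1/2}\mu(B).
\end{equation}
\end{enumerate}
Here $a>0$, $C$ and the constants of $\nu$ depend only on $Q$ and $c_A$.
\end{theorem}

\begin{proof}
For $R\in\cD_k$ with $b^k\leq\diam X$, put $n(R)=\lfloor\log_2\inf_{x\in R}g(x,b^k)\rfloor$. If $X$ is bounded, give all cubes of earlier generations the minimum of these values. Let $\Delta(R)=n(R)-n(\widehat R)$. By \eqref{eq:G1}, $\Delta(R)$ is an integer between $0$ and $C$, and
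\begin{equation}\label{eq:nR}
2^{n(\widehat R)}\approx g(x,\min\{b^k,\diam X\}),\qquad x\in R\in\cD_k .
\end{equation}
Also, $\Delta(R)=0$ if $b^k>\diam X$.

Put $q(R)=2^{-Q\Delta(R)/2}$. Define positive numbers $M(R)$ by prescribing one of them and requiring, for each child $P$ of a cube $R$,
\[
\frac{M(P)}{M(R)}=
\begin{cases}
q(R),&P\neq R^*,\\
q(R)+(1-q(R))\,\mu(R)/\mu(R^*),&P=R^*.
\end{cases}
\]
Then $M(P)\approx M(R)$ and $\sum_PM(P)\mu(P)=M(R)\mu(R)$. The numbers
\[
w(R)=2^{Qn(\widehat R)/2}M(R)
\]
satisfy $w(P)=w(R)$ for $P\neq R^*$, and $w(R)\leq w(R^*)\leq Cw(R)$.

\emph{Doubling.} Let $R,R'\in\cD_k$ be distinct with $\dist(R,R')\leq b^k$. Denote their ancestors in $\cD_l$ by $R_l,R_l'$, and let $l_0$ be the last generation in which these agree. For $l_0<l<k$, the cube $R_{l+1}$ is within distance $b^k$ of $X\setminus R_l$. By \eqref{eq:central} it is not $R_l^*$. Hence $w(R)=w(R_{l_0+1})\approx w(R_{l_0})$, and similarly for $R'$. With \eqref{eq:nR} this gives
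\begin{equation}\label{eq:neighbours}
w(R)\approx w(R'),\qquad M(R)\approx M(R').
\end{equation}
Let $\nu_j=\sum_{R\in\cD_j}M(R)\mu|_R$, so that $\nu_j(R)=M(R)\mu(R)$ for cubes of generation at most $j$. The ball $B(x,t)$ is covered by $R(x,t)$ and cubes related to it as in \eqref{eq:neighbours}. The ball $B(x,t/2)$ contains a grandchild of $R(x,t)$. Thus for large $j$ both balls have $\nu_j$--measure comparable to $M(R(x,t))\mu(B(x,t))$. A subsequence of $(\nu_j)$ therefore converges weakly to a measure $\nu$ with
\begin{equation}\label{eq:DM}
D(x,t)\approx M(R(x,t)),\qquad x\in X,\ t>0.
\end{equation}
In particular, $\nu$ is doubling.

\emph{The chain inequality.} By \eqref{eq:nR} and \eqref{eq:DM}, admissible balls satisfy
\[
\nu(B(x,t))^{1/Q}\approx t\,g(x,t)^{-1/2}\,w(R(x,t))^{1/Q}.
\]
Let a chain leave $B(x_0,t)$ with steps at most $t$. Then $w(R(x_i,d_i))\geq w(R(x_i,t))\geq c\,w(R(x_0,t))$ for $i<m$. Also $\rho(x_0,x_m)\geq t\,g(x_0,t)^{-1/2}$. So Lemma~\ref{lem:chain} gives \eqref{eq:criterion}, and $\nu$ is a metric doubling measure.

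\emph{Property} (1). If $g(x,0)<\infty$, then $\Delta(R(x,t))=0$ for all small $t$. Hence $M(R(x,t))$ is eventually constant and $\limsup_{t\to0}D(x,t)<\infty$. If this holds at every point, the $5r$--covering lemma shows that $\nu$ vanishes on $\mu$--null sets.

\emph{Property} (2). Given $R$, let $\xi$ equal $M(P)/M(R)$ on each child $P$. Its mean $\xi_R$ is $1$. If $\Delta(R)\geq1$, then $\xi\leq2^{-Q/2}$ on at least half of $R$, and so
\[
(\xi^{1/2})_R=1-\tfrac12\big((1-\xi^{1/2})^2\big)_R\leq1-\tfrac14(1-2^{-Q/4})^2 .
\]
As $\Delta$ is bounded, there is $a>0$ such that $(\xi^{1/2})_R\leq2^{-a\Delta(R)}$ for all $R$. This says that $Y(R)=M(R)^{1/2}2^{an(\widehat R)}$ satisfies $\sum_PY(P)\mu(P)\leq Y(R)\mu(R)$. Iterate this, starting from the cubes of the generation of $R(x,r)$ that meet $B$. By \eqref{eq:nR}--\eqref{eq:DM},
\[
\int_BD(y,t)^{1/2}g(y,t)^a\dmu(y)\leq CD(x,r)^{1/2}g(x,r)^a\mu(B),\qquad 0<t\leq r.
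\]
Fatou's lemma now gives \eqref{eq:hellinger}.
\end{proof}

We can now prove the two statements used in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:necessity}
If $X$ is not $A_\infty$ on fragments, then there is a strong $A_\infty$--weight on $X$ that is not an $A_\infty$--weight.
\end{theorem}

\begin{proof}
We first find thin balls with disjoint doubles. Note that a ball of radius $\tau r$, $\tau\leq1$, contained in a $\theta$--thin ball of radius $r$ is $C\tau^{-Q-1}\theta$--thin. Call an open set \emph{poor} if it contains a $\theta$--thin ball for every $\theta>0$. By assumption, $X$ is poor.

Let $U$ be poor and $\theta>0$. By uniform perfectness, a sufficiently thin ball in $U$ contains two $\theta$--thin balls whose doubles have disjoint closures $Z,Z'\subset U$. There is $\tau>0$, depending on $Z$ and $Z'$, such that every admissible ball of radius $s$ contains a ball of radius $\tau s$ that misses $Z$ or $Z'$. Indeed, for large $s$ it contains two balls of radius $cs$ at distance greater than $\diam Z$. For the remaining $s$, a concentric ball of diameter less than $\dist(Z,Z')$ will do. It follows that $U\setminus Z$ or $U\setminus Z'$ is poor. By induction we obtain $16^{-n}$--thin balls $B_n=B(z_n,r_n)$, $n\geq1$, such that the balls $2B_n$ are disjoint.

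Let $F_n\subset B_n$ be compact sets as in Definition~\ref{def:fragments}, and let $g_n$ be the gauges given by Lemma~\ref{lem:gauge}. By \eqref{eq:gsmall}, $g_n(x,t)\leq2\cdot4^{-n}$ if $x\notin2B_n$ or $t\geq r_n$. Hence
\[
g=1+\sum_{n\geq1}2^ng_n
\]
is a gauge with $g(x,0)<\infty$ for all $x$, with $g(z_n,r_n)\leq3$, and with $g(\cdot,0)\geq2^n$ on $F_n$. Theorem~\ref{thm:measure} gives a strong $A_\infty$--weight $\omega$ such that
\[
\int_{F_n}\omega^{1/2}\dmu\leq C2^{-an}(\omega_{B_n})^{1/2}\mu(B_n).
\]
Since $\mu(B_n\setminus F_n)<16^{-n}\mu(B_n)$, Chebyshev's inequality gives \eqref{eq:notAinfty}.
\end{proof}

On the real line every doubling measure is a metric doubling measure. We transfer this phenomenon to all $1$--regular spaces, using a product of the kind introduced by Kahane \cite{Kah}.

\begin{theorem}\label{thm:Qone}
If $Q=1$, then there is a strong $A_\infty$--weight on $X$ that is not an $A_\infty$--weight.
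\end{theorem}

\begin{proof}
Here constants may depend on all the objects chosen. By Theorem~\ref{thm:necessity} we may assume that some fragment has positive content. Up to an $\cH^1$--null set, a fragment is a countable union of bi-Lipschitz images of compact subsets of $\R$ \cite{Kir}. As $\mu\approx\cH^1$, McShane's extension theorem gives a $1$--Lipschitz function $f:X\to\R$ that is bi-Lipschitz on a compact set $S$ with $\mu(S)>0$. Choose a density point $z$ of $S$ such that $f(z)$ is a density point of $f(S)$, and assume $f(z)=0$. Then
\begin{equation}\label{eq:density}
\dist(x,S)=o(d(x,z)),\qquad\dist(u,f(S))=o(|u|)
\end{equation}
as $x\to z$ and $u\to0$. In particular, $|f(x)|\approx d(x,z)$ near $z$.

Choose integers $n_k\to\infty$ with $n_k=0$ for $k\leq0$ and $n_k\leq n_{k+1}\leq n_k+1$. Define a weight $v$ on each interval $\pm(2^{-k-1},2^{-k}]$ as follows. Start with the value $1$. Then, $n_k$ times, split every current interval into four equal parts and multiply the value on them by $1,\frac12,\frac32,1$. Call the final intervals \emph{cells}. Because the outer factors are $1$, adjacent intervals of equal length in the construction have comparable means, and $v$ is a doubling weight on $\R$. On $\pm(2^{-k-1},2^{-k}]$ the mean of $v$ is $1$, while the mean of $v^{1/2}$ tends to $0$ as $k\to\infty$. Let $s(u)$ be the length of the cell containing $u$, and $s(0)=0$. Adjacent cells have lengths within a factor $8$, so
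\begin{equation}\label{eq:cells}
s(u')\leq8\max\{s(u),|u-u'|\}.
\end{equation}

By \eqref{eq:density}, if $n_k$ grows slowly enough, then $\dist(x,S)\leq s(f(x))$ on a small ball $U$ about $z$, and $\dist(u,f(S))\leq s(u)/8$ near $0$. The first inequality and \eqref{eq:cells} give
\begin{equation}\label{eq:coarse}
d(x,y)\leq C\big(|f(x)-f(y)|+s(f(x))\big),\qquad x,y\in U.
\end{equation}
For all cells $J$ near $0$ we have
\begin{equation}\label{eq:preimage}
\mu(U\cap f^{-1}(J))\approx|J|.
\end{equation}
Indeed, this set has diameter at most $C|J|$ by \eqref{eq:coarse}. It also contains a ball of radius $|J|/4$, since $f(S)$ comes within $|J|/8$ of the midpoint of $J$.

Let $\omega=v\circ f$ on $U$, let $\omega=1$ elsewhere, and put $d\nu=\omega\dmu$. For some $t_0>0$ with $B(z,3t_0)\subset U$,
\begin{equation}\label{eq:transfer}
\nu(B(x,t))\approx\int_{I(f(x),t)}v\,du\qquad\text{if }t+d(x,z)\leq2t_0 .
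\end{equation}
If $t\geq C_1s(f(x))$ with $C_1$ large, then \eqref{eq:coarse} places $B(x,t)$ between the preimages in $U$ of $I(f(x),t/C)$ and $I(f(x),t)$. In this case \eqref{eq:transfer} follows by summing \eqref{eq:preimage} over cells, using \eqref{eq:cells} and the doubling of $v$. If $t\leq s(f(x))/8$, it holds because $v$ is comparable to a constant on $I(f(x),t)$. The remaining $t$ follow by monotonicity. Furthermore, $\omega\approx1$ outside each neighbourhood of $z$. So for each fixed $\tau>0$ we have $D(x,t)\approx1$ when $t+d(x,z)\geq\tau$. Thus $\nu$ is doubling.

We verify \eqref{eq:criterion}. Suppose first that $t+d(x_0,z)\leq t_0$, and put $s=s(f(x_0))$. If $t\geq C_1s$, then $|f(x_m)-f(x_0)|\geq t/C$. The closures of the intervals $I(f(x_i),d_i)$ cover the segment between these two values, so \eqref{eq:criterion} follows from \eqref{eq:transfer}. If $t\leq s/16$, then $v$ is comparable to a constant on $I(f(x_0),2t)$, and the triangle inequality suffices. For intermediate $t$, stop the chain when it leaves $B(x_0,s/16)$ and use doubling.

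Suppose next that $t+d(x_0,z)>t_0$, so that $\nu(B(x_0,t))\approx t$. We have $\nu(B(x_i,d_i))\approx d_i$ except for steps with $d_i+d(x_i,z)<t_0/10$. Such steps occur only if $t>t_0/4$. In that case the steps before the first of them and after the last have total length at least $t-t_0/5\geq t/5$. So \eqref{eq:criterion} holds, and $\omega$ is a strong $A_\infty$--weight.

Finally, as $t\to0$, the mean of $\omega$ over $B(z,t)$ stays comparable to $1$ by \eqref{eq:transfer}, while the mean of $\omega^{1/2}$ tends to $0$ by \eqref{eq:preimage}. This gives \eqref{eq:notAinfty}.
\end{proof}

The same tools describe the sets on which a metric doubling measure can be singular.

\begin{corollary}\label{cor:singular}
Let $Q>1$ and let $Z\subset X$ be a Borel set. There is a metric doubling measure with $\omega=0$ almost everywhere on $Z$ if and only if $Z$ is the union of a $\mu$--null set and a purely $1$--unrectifiable Borel set. In particular, $X$ carries a metric doubling measure singular to $\mu$ if and only if $\mu$ is concentrated on a purely $1$--unrectifiable Borel set.
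\end{corollary}

\begin{proof}
Suppose that $\omega=0$ on $Z$, after removing a null set. For an admissible ball $B$, let $E_k$ be the set given by Theorem~\ref{thm:key} with $\theta=2^{-k}$. For each $m$, all fragments in $(Z\cap B)\setminus\bigcup_{k\geq m}E_k$ have content zero. These sets are therefore purely $1$--unrectifiable, and they cover almost all of $Z\cap B$. Countably many balls cover $X$, which proves one direction.

Conversely, we may assume $\mu(Z)>0$. Choose increasing nonempty purely $1$--unrectifiable compact sets $F_n$ that cover almost all of $Z$. Apply Lemma~\ref{lem:gauge} to $F_n$ with $r=1$ and $\theta=4^{-n}$. The resulting gauges satisfy $g_n(x,1)\leq2^{1-n}$. So $g=1+\sum_ng_n$ is a gauge, and $g(\cdot,0)=\infty$ on $\bigcup_nF_n$. Letting $\Lambda\to\infty$ in \eqref{eq:hellinger} gives $\omega=0$ almost everywhere on $Z$.
\end{proof}

We end with an application to quasisymmetric mappings.

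\begin{corollary}
Let $f:X\to Y$ be a quasisymmetric homeomorphism between complete Ahlfors $Q$--regular spaces, $Q>1$. If $X$ is $A_\infty$ on fragments, then the measure $E\mapsto\mu_Y(f(E))$ has an $A_\infty$ density, and $Y$ is $A_\infty$ on fragments.
\end{corollary}

\begin{proof}
For each ball $B$ in $X$ there is a ball $B'$ in $Y$ with $B'\subset f(B)\subset f(2B)\subset CB'$, and likewise for $f^{-1}$. Hence the pullback $f^*\nu$ of a doubling measure $\nu$ on $Y$ is doubling, and quasisymmetry gives $\delta_{f^*\nu}(x,y)\approx\delta_\nu(f(x),f(y))$. If $\nu$ is a metric doubling measure on $Y$, then Theorem~\ref{thm:main} applies to both $f^*\mu_Y$ and $f^*\nu$. This proves the first claim. The $A_\infty$--condition for $f^*\nu$ and the $A_p$--condition for $f^*\mu_Y$ give
\[
\frac{f^*\nu(E)}{f^*\nu(B)}\leq C\Big(\frac{\mu_X(E)}{\mu_X(B)}\Big)^{\alpha}\leq C\Big(\frac{f^*\mu_Y(E)}{f^*\mu_Y(B)}\Big)^{\alpha/p},\qquad E\subset B.
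\]
By the inclusions above and doubling, this estimate passes to balls in $Y$. So every strong $A_\infty$--weight on $Y$ is an $A_\infty$--weight, and Theorem~\ref{thm:main} gives the second claim.
\end{proof}

\end{document}
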